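\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\eps}{\epsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Propose}{\mathsf{Propose}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\List}{\mathsf{List}}

\begin{document}

\title{Exactly Uniform Sampling of Points on Arbitrary Varieties over Finite Fields}
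\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Uniform Sampling, Algebraic Varieties, Finite Fields, Randomized Algorithms}

\begin{abstract}
We study the problem of generating a random rational point of an algebraic variety. We give a randomized algorithm that takes any solvable system of polynomial equations of degree at most $d$, over any finite field $\F_q$, and outputs an exactly uniform solution. If the solutions have density $q^{-\rho}$, its expected running time is $d^{O(\rho+1)}$ times a polynomial in $\log q$ and the size of the input. Nothing is assumed about the field, the number of equations, or the geometry of the variety. Under the randomized Exponential Time Hypothesis, the exponent is optimal up to a constant factor. This answers the questions of Cheraghchi and Shokrollahi on the error, the field size and the co-dimension in variety sampling.
\end{abstract}
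\maketitle

\section{Introduction}

Many computational tasks ask for a random element of a set that is too large to list but has a short description. For sets of $\NP$ witnesses, the general theory is due to Jerrum, Valiant and Vazirani \cite{JVV}, who related sampling to approximate counting, and to Bellare, Goldreich and Petrank \cite{BGP}, who showed that an $\NP$ oracle suffices for exactly uniform sampling. To do without an oracle, one has to use the structure of the description.

This paper is about \emph{variety sampling}, where the description is a system of $k$ polynomials of degree at most $d$ in $n$ variables over $\F_q$, and the set is the set $V\subseteq\F_q^n$ of their common zeros. Cheraghchi and Shokrollahi \cite{CS} gave a polynomial-time sampler for this problem, which to our knowledge has not been improved. It has three limitations, each of which they posed as an open problem:
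\begin{enumerate}
\item The variety must have co-dimension $k$, and $k$ must be a constant.
\item The field must be larger than an unspecified function of $n$, $d$, $k$ and a parameter $\eps>0$.
\item The output is only $(6/q^{1-\eps})$-close to uniform, so the error is dictated by the field.
\end{enumerate}
Their analysis rests on the Lang--Weil estimate, so it also presupposes that some geometrically irreducible component of the variety is defined over $\F_q$. This is a real restriction: for a non-square $c$, the hypersurface $x_1^2=cx_2^2$ has only $q^{n-2}$ rational points.

Other algorithms for rational points do not remove these limitations:
\begin{enumerate}
\item Trying random points of $\F_q^n$ is exact, but takes $q^n/|V|$ trials on average. The point counting algorithms of Harvey \cite{Har} apply to all varieties, but take time exponential in the logarithm of the characteristic.
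\item Von zur Gathen, Shparlinski and Sinclair \cite{GSS} treat curves. Cafure and Matera \cite{CMfast} find a point on a geometrically irreducible variety given by a reduced regular sequence, over a large field. The algorithms of \cite{MPP,GMPP} are analyzed on average over the input system.
\item Huang and Wong \cite{HW} solve arbitrary systems over large prime fields, and Kayal \cite{KayThesis} decides solvability deterministically. These algorithms run in polynomial time when the number of variables is fixed.
\end{enumerate}

We show that the complexity of variety sampling is governed by the \emph{rational co-dimension}
\[
\rho := n-\log_q|V|,
\]
and that no hypothesis on the variety or the field is needed. Our main theorem is the following. All implied constants in it are absolute.

\begin{thm}[Main theorem]\label{thm:main}
Let $q$ be any prime power, and let $n,k\ge1$ and $d\ge2$ be integers. Suppose that $f_1,\ldots,f_k\in\F_q[x_1,\ldots,x_n]$ have total degree at most $d$ and are given by a division-free arithmetic circuit\footnote{The size counts inputs and outputs, so $L\ge n,k$. Lists of monomials are a special case.} of size $L$. Suppose that their set $V$ of common zeros in $\F_q^n$ is non-empty, with rational co-dimension $\rho$.
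\begin{enumerate}
\item There is a randomized algorithm that, given only the field, the circuit and $d$, outputs an exactly uniform point of $V$ in expected time
\[
d^{O(\rho+1)}\,(L\log q)^{O(1)}.
\]
\item Given also an integer $R\ge\rho$ and $\eps\in(0,1/2)$, one can sample a distribution $\eps$-close to uniform on $V$ in worst case time $d^{O(R+1)}(L\log q\,\log(1/\eps))^{O(1)}$. The output is always a common zero or a failure symbol $\perp$.
\end{enumerate}
\end{thm}

Known estimates on the number of points turn this into bounds in terms of $k$ and $d$.

\begin{coro}\label{coro:main}
In both parts of Theorem~\ref{thm:main}, the power of $d$ can be taken to be
\begin{enumerate}
\item $d^{O(k)}$, if $q\ge24d^{5k}$ and some geometrically irreducible component of the variety is defined over $\F_q$;
\item $d^{O(\min\{n,kd\})}$, in all cases.
\end{enumerate}
\end{coro}

The first part contains the setting of \cite{CS}, with zero or arbitrarily small error and an explicit field size that does not depend on $n$. By the second part, any system of $O(\log n)$ equations of constant degree can be sampled exactly in expected polynomial time over every finite field.

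Section~\ref{sec:lower} shows that, under the randomized Exponential Time Hypothesis, little more can be hoped for. Time $\min\{d,q\}^{\Omega(\rho)}$ is necessary, which matches Theorem~\ref{thm:main} when $q\ge d$ and the trial of random points when $q<d$. Moreover, neither hypothesis in the first part of the corollary can be dropped, even for $k=1$.

In outline, we follow \cite{CS} in cutting the variety with a random affine space and choosing a point in the slice. However, we choose the dimension of the space so that the slice has few \emph{rational} points. A gap theorem (Lemma~\ref{lem:gap}) shows that this is always possible. The slice may still have large dimension and bad singularities, so solving zero-dimensional systems is not enough. The core of the paper is Section~\ref{sec:list}, which lists the rational points of any variety that has few of them, without decomposing it. In small characteristic we compute the power sums of the points. In large characteristic we compute only a differential equation for the generating function of the power sums, and show that this is enough to locate the points. The slicing procedure is biased, and Section~\ref{sec:exact} shows how to remove the bias. The pieces are put together in Section~\ref{sec:variety}.

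\subsection*{Connection with Equation Solving and Extractors}

Corollary~\ref{coro:main} gives a randomized algorithm with one-sided error that decides whether an arbitrary system has a solution in $\F_q^n$, and finds one, in time $d^{O(n)}(L\log q)^{O(1)}$. In \cite{HW} the exponent of $d$ grows faster than linearly in $n$. For the decision problem, the abstract of a talk by Kayal \cite{KayTalk} announces a deterministic algorithm over $\F_p$ with running time polynomial in $k$, $d^n$ and $\log p$. We have not seen a written proof of that bound and do not use it.

Dvir, Gabizon and Wigderson \cite{DGW} call the uniform distribution on $V$ an \emph{algebraic source}. As observed in \cite{CS}, a variety sampler lets one apply extractors for samplable distributions to such sources, at the price of adding the error of the sampler. With Theorem~\ref{thm:main} this added error can be exponentially small.

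\section{Preliminaries and Basic Facts}

Write $q=p^a$ with $p$ prime. The field is given as $\F_p[\xi]$ modulo an irreducible polynomial. The roots in $\F_q$ of a nonzero univariate polynomial can be found in expected polynomial time \cite{Rab}. We write $[x^u]h$ for the coefficient of $x^u$ in $h$, and $|u|$ for the sum of the entries of $u$. We put $0^0=1$. For positive integers $j,D,M$, the inequality $\binom{jD+M}{M}D^{-M}\le(1+1/D)^{jD+M}$ gives
\begin{equation}\label{eq:binom}
\binom{jD+M}{M}\le3^j(D+1)^M .
\end{equation}

We need three known results on the number of rational points.

\begin{thm}[Warning \cite{War}]\label{thm:warning}
If $k$ polynomials of degree at most $d$ have a common zero in $\F_q^n$, then they have at least $q^{n-kd}$ common zeros there.
\end{thm}

\begin{thm}[Lang--Weil \cite{LW}, Cafure--Matera \cite{CMest}]\label{thm:LW}
Let $Y$ be a geometrically irreducible affine variety over $\F_q$ of dimension $s$ and degree $\delta$. Then $|Y(\F_{q^e})|=q^{es}+O_Y(q^{e(s-1/2)})$ as $e\to\infty$. If $Y$ is a hypersurface in $\Aff^{s+1}$, then
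\[
\bigl||Y(\F_q)|-q^s\bigr|\le(\delta-1)(\delta-2)q^{s-1/2}+5\delta^{13/3}q^{s-1}.
\]
\end{thm}

The third combines Grothendieck's trace formula, Deligne's theorem on weights \cite{Del}, and the bound of Wan and Zhang \cite[\S1.1]{WZ} on the sum of the compactly supported Betti numbers. The earlier bounds of Katz \cite{Katz} would also serve, with other constants.

\begin{thm}\label{thm:weights}
Let $X\subseteq\Aff^m$ be defined over $\F_q$ by any number of polynomials of degree at most $d$, and put $C_m:=3(24d+12)^m$. There are at most $C_m$ complex numbers $\alpha_i$, with signs $\sigma_i=\pm1$ and integers $w_i$, such that $|\alpha_i|=q^{w_i/2}$ and $|X(\F_{q^e})|=\sum_i\sigma_i\alpha_i^e$ for all $e\ge1$.
\end{thm}

We deduce that a variety has either very few rational points or at least $q/2$. Statements of this kind go back to \cite{CDM,FHJ}. What matters here is that the threshold is only $d^{O(m)}$.

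\begin{lem}\label{lem:gap}
For $X$ as in Theorem~\ref{thm:weights}, either $|X(\F_q)|\le2C_m^2$ or $|X(\F_q)|\ge q/2$.
\end{lem}

\begin{proof}
Write $C=C_m$ and $N_e=|X(\F_{q^e})|$. We may assume that $N_1>0$ and $q>4C^2$.

Suppose that an $\F_q$-irreducible component of $X$ has $h\ge2$ geometric components. Frobenius permutes them cyclically. Hence, for $e\equiv1\pmod h$, every $\F_{q^e}$-point of the component lies in the intersection of all $h$ of them. This intersection is defined over $\F_q$ and has smaller dimension. Replace the component by it and repeat. We end with an integer $E\ge1$ and distinct geometrically irreducible varieties $Y_1,\ldots,Y_t$ over $\F_q$ such that $X(\F_{q^e})=\bigcup_jY_j(\F_{q^e})$ for all $e$ in the progression $\mathcal P=1+E\N$. Since $N_1>0$, we have $t\ge1$. Let $s$ be the largest dimension of a $Y_j$, and let $c\ge1$ be the number of $Y_j$ of that dimension. By Theorem~\ref{thm:LW}, $N_e/q^{es}\to c$ along $\mathcal P$.

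By Theorem~\ref{thm:weights} we can write
\[
N_e=\sum_wq^{ew/2}A_w(e),\qquad A_w(e):=\sum_{i:\,w_i=w}\sigma_i(\alpha_i/|\alpha_i|)^e .
\]
By Dirichlet's approximation theorem, there are arbitrarily large multiples $j$ of $E$ for which all $(\alpha_i/|\alpha_i|)^j$ are arbitrarily close to $1$. So if $A_w$ converges along $\mathcal P$, then it is constant on $\mathcal P$. Descending induction on $w$ now shows that, on $\mathcal P$, we have $A_w=0$ for $w>2s$ and $A_{2s}=c$. Taking $e=1$ gives
\[
1\le c\le C,\qquad|N_1-cq^s|\le Cq^{s-1/2}\le q^s/2.
\]
If $s=0$ then $N_1\le C+1/2$, and if $s\ge1$ then $N_1\ge q/2$.
\end{proof}

The next consequence of Theorem~\ref{thm:LW} is needed only for Corollary~\ref{coro:main}.

\begin{coro}\label{coro:many}
If $Y\subseteq\Aff^n$ is as in Theorem~\ref{thm:LW} and $q\ge24\delta^{13/3}$, then $|Y(\F_q)|\ge q^s/2$.
\end{coro}

\begin{proof}
The cases $s=0$ and $s=n$ are trivial. Suppose that $1\le s\le n-2$, and fix a smooth point $y\in Y(\overline{\F}_q)$. The closure in $\mathbb P^{n-1}$ of the set of directions of secants through $y$ has dimension at most $s$ and degree at most $\delta$. It contains the tangent directions at $y$ and the points at infinity of $Y$. It lies in a hypersurface of degree at most $\delta<q$, so it misses some rational direction. The projection along this direction is finite on $Y$, and its fiber through $y$ is the reduced point $y$. It is therefore birational onto its image.

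Repeating this step, we get a finite birational map over $\F_q$ from $Y$ to a hypersurface $Y'\subseteq\Aff^{s+1}$ of degree at most $\delta$. This map is an isomorphism over the smooth locus of $Y'$. The singular points are common zeros of two coprime polynomials of degree at most $\delta$, so at most $\delta^2q^{s-1}$ of them are rational \cite[Lemma~2.2]{CMest}. Hence $|Y(\F_q)|\ge q^s(1-\delta^2/\sqrt q-6\delta^{13/3}/q)\ge q^s/2$.
\end{proof}

Finally, two distributions are \emph{$\eps$-close} if their statistical distance is at most $\eps$. Our algorithms use unbiased random bits. With these, a distribution with given rational probabilities can be sampled exactly, by rejection, in expected polynomial time.

\section{An Exact Sampling Problem}\label{sec:exact}

This section isolates the probabilistic part of the sampler. We are given a biased way of proposing elements of a set, together with a coin whose probability of heads equals the bias.

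\begin{problem}\label{prob:levels}
Let $V$ be a non-empty finite set. For each \emph{level} $r=0,\ldots,n$ we are given a positive integer $B_r$ and two randomized oracles. For some unknown numbers $\kappa_r>0$ and $\pi_r(v)\in[0,1]$,
\begin{itemize}
\item $\Propose_r$ returns each $v\in V$ with probability $\kappa_r\pi_r(v)$, and otherwise returns $\perp$;
\item $\Test_r(v)$ accepts with probability $\pi_r(v)$.
\end{itemize}
There is an unknown level $r^*$ such that $\kappa_{r^*}|V|\ge1/(4B_{r^*})$, and $\pi_r(v)\ge1/2$ for all $r\le r^*$ and $v\in V$. Output a uniformly random element of $V$.
\end{problem}

We would like to keep a proposal $v$ with probability proportional to $1/\pi_r(v)$. Algorithm~\ref{alg:level} does so by truncating the series $1/\pi=\sum_j(1-\pi)^j$, in the spirit of Bernoulli factories \cite{NacuPeres}.

\begin{algorithm}[!ht]
\caption{$\mathsf{LevelSample}$}\label{alg:level}
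\begin{algorithmic}[1]
\REQUIRE The data of Problem~\ref{prob:levels} and an integer $K\ge2$.
\FOR{$r=0,\ldots,n$}
\FOR{each of $8B_rK^2$ independent trials}
\STATE $v\leftarrow\Propose_r$
\IF{$v\ne\perp$}
\STATE Choose $J\in\{0,\ldots,K-1\}$ uniformly and call $\Test_r(v)$ independently $J$ times.
\STATE If none of these calls accepts, output $v$ and halt.
\ENDIF
\ENDFOR
\ENDFOR
\STATE Output $\perp$.
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem:approx}
Algorithm~\ref{alg:level} gets past level $r^*$ with probability at most $2^{-K}$. Each $v\in V$ is output at a level $r\le r^*$ with probability at least $(1-2^{1-K})/|V|$.
\end{lem}

\begin{proof}
One trial at level $r$ outputs $v$ with probability
\begin{equation}\label{eq:trial}
\kappa_r\pi_r(v)\cdot\frac1K\sum_{j<K}(1-\pi_r(v))^j=\frac{\kappa_r}{K}\Bigl(1-(1-\pi_r(v))^K\Bigr).
\end{equation}
For $r\le r^*$ this lies between $(1-2^{-K})\kappa_r/K$ and $\kappa_r/K$. So, given that the algorithm halts in a particular trial at such a level, it outputs $v$ with probability at least $(1-2^{-K})/|V|$. A trial at level $r^*$ produces an output with probability at least $1/(8B_{r^*}K)$. Hence all the trials at that level fail with probability at most $2^{-K}$, and both claims follow.
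\end{proof}

The remaining error is so small that we can afford to correct it by brute force. This way of making a sampler exact is known; see G\"obel, Liu, Manurangsi and Pappik \cite{GLMP}.

\begin{lem}\label{lem:exact}
Suppose that $V$ and all the numbers $\kappa_r,\pi_r(v)$ can be computed exactly, as fractions, in expected time $W$, where $W\ge\max\{2,n,|V|,B_0,\ldots,B_n\}$ is a known integer. Let $K=\lceil c\log W\rceil$ for a large enough absolute constant $c$. Then an exactly uniform element of $V$ can be sampled with at most one run of Algorithm~\ref{alg:level} and additional expected time $K^{O(1)}$.
\end{lem}

\begin{proof}
Let $P$ be the output distribution of Algorithm~\ref{alg:level}, and put $\eta:=2^{1-K}W<1$. By Lemma~\ref{lem:approx}, $P(v)\le1/|V|+2^{1-K}\le(1+\eta)/|V|$. Therefore
\[
Q(v):=1/|V|-(1-\eta)P(v)\ge0\qquad(v\in V).
\]
With probability $1-\eta$, run Algorithm~\ref{alg:level} and return its output unless that is $\perp$. The probability that nothing has been returned is $\eta+(1-\eta)P(\perp)=\sum_vQ(v)$, which is at most $2\eta$. In that case compute $Q$, and return $v$ with probability proportional to $Q(v)$. Overall, $v$ is returned with probability $(1-\eta)P(v)+Q(v)=1/|V|$.

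There are at most $8(n+1)WK^2$ trials, so $P$ and $Q$ can be computed from \eqref{eq:trial} in expected time $(WK)^{O(1)}$. For large $c$ we have $2\eta(WK)^{O(1)}\le1$.
\end{proof}

\section{Listing Rational Points on Varieties}\label{sec:list}

In this section $g_1,\ldots,g_k\in\F_q[x_1,\ldots,x_m]$ have degree at most $d$ and are given by their coefficients. Here $m,k\ge1$ and $d\ge2$. Let $Z$ be their set of common zeros in $\F_q^m$. We make no assumption on the zeros over $\overline{\F}_q$.

\begin{thm}\label{thm:list}
Given $g=(g_1,\ldots,g_k)$ and an integer $B\ge1$, one can compute in expected time $(d^{m+k}B\log q)^{O(1)}$ a set $\List(g,B)\subseteq Z$ of size at most $B$, which equals $Z$ whenever $|Z|\le B$. Randomness is used only to find roots of univariate polynomials, and the output is determined by the input.
\end{thm}

Put $D:=d+1$, $M:=m+k$, and
\[
\cU:=\{u\in\Z_{\ge1}^m:|u|\le kd+m\},\qquad\cW:=\{w\in\N^M:|w|\le MD\},\qquad H:=2^k|\cU||\cW|.
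\]
By \eqref{eq:binom}, $H=d^{O(m+k)}$. For $I\subseteq[k]$ write $g_I:=\prod_{i\in I}g_i$.

We start from the identity behind the Chevalley--Warning theorem. The indicator function of $Z$ is $\prod_i(1-g_i^{q-1})$. The sum $\sum_{c\in\F_q}c^j$ is $-1$ if $j$ is a positive multiple of $q-1$, and is $0$ otherwise. Hence, for every polynomial $b$ of degree at most $m(q-1)$,
\begin{equation}\label{eq:CW}
\sum_{x\in Z}b(x)=\sum_{I\subseteq[k]}(-1)^{m+|I|}\sum_{u\in\cU}[x^{(q-1)u}]\,b\,g_I^{q-1}.
\end{equation}
We use this identity in two ways, according to the size of $p$.

\subsection*{Small characteristic}

Here we evaluate \eqref{eq:CW}. We cannot afford to expand even $g_I^{p-1}$, which may have more than $p^m$ terms. Instead we extract single coefficients with a variant of Harvey's deformation recurrence \cite[\S4]{Har}.

\begin{prop}\label{prop:coef}
Any given coefficient $[x^\beta]g_I^{p-1}$ can be computed in deterministic time $(p\,d^{m+k}\log q)^{O(1)}$.
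\end{prop}

\begin{proof}
Put $N:=|I|(p-1)$. We may assume that $I\ne\emptyset$ and $|\beta|\le Nd$. Lift each coefficient of each $g_i$ to an element of $\Z[\xi]$ of degree less than $a$ with coefficients in $\{0,\ldots,p-1\}$. Homogenize with a variable $x_0$ to get forms $\hat g_i$ of degree $d$. Then $F:=\sum_{i\in I}y_i\hat g_i=\sum_wF_wz^w$ is a form of degree $D$ in $M'\le M+1$ variables $z=(x_0,x,y)$. Let $\gamma:=(Nd-|\beta|,\beta,p-1,\ldots,p-1)$, so that $|\gamma|=ND$. Then $[z^\gamma]F^N$ is $N!/((p-1)!)^{|I|}$ times a lift of the required coefficient. It suffices to compute it exactly in characteristic zero.

Define the power series $E:=\exp\bigl(\sum_iz_i^{D+1}/(D+1)\bigr)$ and the table
\[
c_j(u):=[z^\gamma]\,z^uF^jE\qquad\bigl(0\le j\le N,\ u\in\N^{M'},\ |u|\le(M'+1)D\bigr).
\]
Since $F^N$ is homogeneous of degree $|\gamma|$, we have $c_N(0)=[z^\gamma]F^N$. The entry $c_0(u)$ is $\prod_i\bigl((D+1)^{s_i}s_i!\bigr)^{-1}$ if $\gamma-u=(D+1)s$ with $s\in\N^{M'}$, and is zero otherwise.

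Let $j\ge1$. If $|u|\le M'D$, we use $c_j(u)=\sum_wF_wc_{j-1}(u+w)$. Otherwise some $u_i$ exceeds $D$, and we write $z^u=z^vz_i^{D+1}$. Applying $z_i\,\partial/\partial z_i$ to $z^vF^jE$ and comparing coefficients of $z^\gamma$ gives
\[
c_j(u)=(\gamma_i-v_i)\,c_j(v)-j\sum_ww_iF_w\,c_{j-1}(v+w).
\]
Here $|v|<|u|$ and $|v+w|=|u|-1$. So the table can be filled in order of increasing $j$, and for each $j$ in order of increasing $|u|$.

By \eqref{eq:binom}, the table has $p\,d^{O(m+k)}$ entries. Each is a polynomial in $\xi$ of degree at most $aN$. Its coefficients have denominators dividing $(D+1)^NN!$ and absolute values at most $(1+\|F\|)^N$, where $\|F\|$ is the sum of the integer coefficients of $F$. This gives the time bound.
\end{proof}

The passage from $p$ to $q$ is a standard trace formula; compare \cite[\S3]{Har}.

\begin{prop}\label{prop:moment}
For any $\alpha\in\{0,\ldots,q-1\}^m$, the sum $\sum_{x\in Z}x^\alpha$ can be computed in deterministic time $(p\,d^{m+k}\log q)^{O(1)}$.
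\end{prop}

\begin{proof}
Fix $I$ and put $h:=x^\alpha g_I^{q-1}$. Write $\alpha=\sum_{j<a}p^j\alpha^{(j)}$ in base $p$. Let $h_j$ be $x^{\alpha^{(j)}}$ times the polynomial obtained from $g_I^{p-1}$ by raising its coefficients to the power $p^j$. Then $h=\prod_{j<a}h_j(x^{p^j})$ and $\deg h_j\le(p-1)(kd+m)$.

Define the $\F_q$-linear maps $\psi(\sum_uc_ux^u):=\sum_uc_{pu}x^u$ and $T_j(b):=\psi(h_jb)$. Each $T_j$ preserves the span of $\{x^u:u\in\cU\}$, and Proposition~\ref{prop:coef} gives its matrix on this space. Since $\psi(f(x^p)b)=f\,\psi(b)$, we have $T_{a-1}\cdots T_0(b)=\psi^a(hb)$. The trace of this product is
\[
\sum_{u\in\cU}[x^{qu}]\,hx^u=\sum_{u\in\cU}[x^{(q-1)u}]\,h,
\]
which is the inner sum in \eqref{eq:CW}.
\end{proof}

Larger exponents reduce to this range because $c^q=c$ in $\F_q$. To recover points from power sums, we need a few monomials whose sums cannot all vanish. We use monomials of small cone size, as in identity testing \cite{FGS}.

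\begin{prop}\label{prop:cone}
For every non-empty $Y\subseteq\F_q^j$ there is $\alpha\in\N^j$ with $\prod_i(\alpha_i+1)\le|Y|$ and $\sum_{x\in Y}x^\alpha\ne0$. At most $2^jB^2$ vectors $\alpha\in\N^j$ satisfy $\prod_i(\alpha_i+1)\le B$.
\end{prop}

\begin{proof}
The first claim is clear for $j=0$. For $j\ge1$, suppose that the first coordinate takes $t$ values on $Y$. Some non-empty fiber has at most $|Y|/t$ points. Choose $\alpha_2,\ldots,\alpha_j$ for this fiber by induction. Since Vandermonde matrices are invertible, some $\alpha_1<t$ makes the sum over $Y$ nonzero. The number in the second claim is at most $\sum_{\alpha\in\N^j}B^2\prod_i(\alpha_i+1)^{-2}\le2^jB^2$.
\end{proof}

\subsection*{Large characteristic}

Now the running time must be polynomial in $\log p$, and we do not evaluate \eqref{eq:CW} at all. We use only the linear relations that its terms satisfy. To keep these relations small on a singular variety, we add a diagonal form and remove it at the end. Bostan, Lairez and Salvy \cite{BLS} use such a deformation for creative telescoping in characteristic zero.

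\begin{prop}\label{prop:ode}
Suppose that $p>5BH^2$. Given a linear form $\ell\in\F_q[x_1,\ldots,x_m]$, one can compute in deterministic time $(H\log q)^{O(1)}$ a nonzero polynomial $R_\ell\in\F_q[\lambda]$ of degree at most $H$ with the following property: if $|Z|\le B$, then $R_\ell(\ell(x))=0$ for all $x\in Z$.
\end{prop}

\begin{proof}
\emph{Step 1: linear relations.} Let $z=(x_1,\ldots,x_m,y_1,\ldots,y_k)$, $\theta_i:=z_i\,\partial/\partial z_i$, and $\Phi:=\sum_jy_jg_j$, so that $\deg\Phi\le D$. Let $\Gamma\subseteq\N^M$ be the set of vectors $\gamma=((q-1)u,e)$ with $u\in\cU$ and $e\in\{0,q-1\}^k$. For $\gamma\in\Gamma$, define a linear map $\Lambda_\gamma\colon\F_q[z]\to\F_q$ by
\[
\Lambda_\gamma(x^\beta y^v):=(e)_v\,[x^{(q-1)u}]\,x^\beta\prod_jg_j^{e_j-v_j},\qquad(e)_v:=\prod_j\frac{e_j!}{(e_j-v_j)!}\in\Z,
\]
if $v\le e$ coordinatewise, and $\Lambda_\gamma(x^\beta y^v):=0$ otherwise. The right side of \eqref{eq:CW} is then $\sum_\gamma\sigma_\gamma\Lambda_\gamma(b)$, with known signs $\sigma_\gamma$. We claim that
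\begin{equation}\label{eq:parts}
\Lambda_\gamma(\theta_ib+b\,\theta_i\Phi)=\gamma_i\Lambda_\gamma(b)\qquad(b\in\F_q[z],\ 1\le i\le M).
\end{equation}
It suffices to take $b=x^\beta y^v$, and we may assume $v\le e$, since otherwise both sides vanish. For $i\le m$, the product rule shows that the left side is $(e)_v[x^{(q-1)u}]\,\theta_i\bigl(x^\beta\prod_jg_j^{e_j-v_j}\bigr)$, which equals $(q-1)u_i\Lambda_\gamma(b)$. For $i=m+j$, the left side is $v_j\Lambda_\gamma(b)+\Lambda_\gamma(b\,y_jg_j)=v_j\Lambda_\gamma(b)+(e_j-v_j)\Lambda_\gamma(b)$. This proves \eqref{eq:parts}.

\smallskip
\emph{Step 2: a first-order system.} Let $s,t$ be new variables, extend each $\Lambda_\gamma$ linearly over $\F_q[s,t]$, and let $\fm$ be the ideal $(s,t)$. Noting that $p>D+1$, put
\[
\exp_p(T):=\sum_{j<p}\frac{T^j}{j!},\qquad G:=\sum_{i=1}^M\frac{z_i^{D+1}}{D+1},\qquad E:=\exp_p(sG+t\ell),\qquad S_\gamma(b):=\Lambda_\gamma(bE).
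\]
Modulo $\fm^{p-1}$ we have $\partial_tE\equiv\ell E$ and $\theta_iE\equiv(sz_i^{D+1}+t\,\theta_i\ell)E$. The first of these, and \eqref{eq:parts} applied to $z^vE$, give for all $w,v\in\N^M$
\begin{align}
\partial_tS_\gamma(z^w)&\equiv S_\gamma(z^w\ell)\pmod{\fm^{p-1}},\label{eq:dt}\\
s\,S_\gamma(z^vz_i^{D+1})&\equiv S_\gamma\bigl(z^v(\gamma_i-v_i-\theta_i\Phi-t\,\theta_i\ell)\bigr)\pmod{\fm^{p-1}}.\label{eq:reduce}
\end{align}
Let $Y$ be the column vector of the $H$ polynomials $S_\gamma(z^w)$ with $\gamma\in\Gamma$ and $w\in\cW$. For $w\in\cW$, each monomial of $z^w\ell$ has degree at most $MD+1$. A monomial of degree exactly $MD+1$ is divisible by some $z_i^{D+1}$, and then the right side of \eqref{eq:reduce} involves only monomials of degree at most $MD$. Multiplying \eqref{eq:dt} by $s$, we obtain
\[
s\,\partial_tY\equiv\mathbf AY\pmod{\fm^{p-1}},
\]
where $\mathbf A$ is an $H\times H$ matrix over $\F_q[s,t]$ with entries of degree at most one. The matrix $\mathbf A$ is read off from the coefficients of $\Phi$ and $\ell$. The vector $Y$ is never computed.

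\smallskip
\emph{Step 3: a scalar equation.} Let $\varphi:=\sum_\gamma\sigma_\gamma S_\gamma(1)=c_0Y$, where $c_0$ is a known constant row vector. Since $\exp_p(t\ell)$ has degree at most $q-1$ in $x$, identity \eqref{eq:CW} gives
\begin{equation}\label{eq:egf}
\varphi(0,t)=\sum_{x\in Z}\exp_p(t\,\ell(x)).
\end{equation}
Define $c_{j+1}:=s\,\partial_tc_j+c_j\mathbf A$. The entries of $c_j$ have degree at most $j$. The derivation $s\,\partial_t$ preserves $\fm^{p-1}$, so $s^j\partial_t^j\varphi\equiv c_jY\pmod{\fm^{p-1}}$ for all $j$.

The $H+1$ vectors $c_0,\ldots,c_H$ are linearly dependent over $\F_q(s,t)$. By Cramer's rule, $\sum_ja_jc_j=0$ for some $a_j\in\F_q[s,t]$ of degree at most $H^2$, not all zero. We find such $a_j$ by solving a linear system of size $H^{O(1)}$ over $\F_q$. Then
\[
\sum_{j\le H}a_js^j\partial_t^j\varphi\in\fm^{p-1}.
\]
Let $s^\nu$ be the largest power of $s$ dividing every $a_js^j$, so that $\nu\le2H^2$. Let $P_j(t)$ be the value of $a_js^{j-\nu}$ at $s=0$. Dividing by $s^\nu$ and setting $s=0$ gives
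\begin{equation}\label{eq:ode}
\sum_{j\le H}P_j(t)\,\partial_t^j\varphi(0,t)\equiv0\pmod{t^N},\qquad N:=p-1-2H^2\ge B(H^2+1).
\end{equation}
The polynomial $P(t,\lambda):=\sum_jP_j(t)\lambda^j$ is nonzero and has degree at most $H^2$ in $t$. We output as $R_\ell(\lambda)$ its first nonzero coefficient as a polynomial in $t$.

\smallskip
\emph{Step 4: correctness.} Suppose that $|Z|\le B$. For $\lambda\in\ell(Z)$, let $n_\lambda$ be the number of $x\in Z$ with $\ell(x)=\lambda$. Since $1\le n_\lambda\le B<p$, it is nonzero in $\F_q$. For $j\le H$ we have $\partial_t^j\exp_p(\lambda t)\equiv\lambda^j\exp_p(\lambda t)\pmod{t^{p-j}}$. So \eqref{eq:egf} and \eqref{eq:ode} yield
\[
\sum_{\lambda\in\ell(Z)}n_\lambda P(t,\lambda)\exp_p(\lambda t)\equiv0\pmod{t^N}.
\]
Fix $\lambda_0\in\ell(Z)$, and apply to this congruence the product of the operators $(\partial_t-\mu)^{H^2+1}$ over all $\mu\in\ell(Z)\setminus\{\lambda_0\}$. Each factor $\partial_t-\mu$ lowers the precision by at most one, and replaces the polynomial $Q(t)$ in front of $\exp_p(\lambda t)$ by $Q'+(\lambda-\mu)Q$. This map lowers the degree of $Q$ when $\lambda=\mu$. Otherwise it is injective and preserves the degree.

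All terms with $\lambda\ne\lambda_0$ therefore disappear. We are left with $Q_0(t)\exp_p(\lambda_0t)\equiv0\pmod{t^{H^2+1}}$, where $\deg Q_0\le H^2$, and $Q_0=0$ only if $P(t,\lambda_0)=0$. Since $\exp_p(\lambda_0t)$ has constant term $1$, we do have $Q_0=0$. Hence $R_\ell(\lambda_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
In both cases below we build a set of candidates, one coordinate at a time, that contains $Z$ if $|Z|\le B$. At the end we discard the candidates outside $Z$, and return $\emptyset$ if more than $B$ remain.

\emph{Case $p\le5mBH^4$.} Suppose that $|Z|\le B$, and write $x=(x_1,x')$. For each $\alpha\in\N^{m-1}$ with $\prod_i(\alpha_i+1)\le B$, use Proposition~\ref{prop:moment} to compute
\[
\sum_{x\in Z}x_1^j(x')^\alpha=\sum_{c\in\F_q}\omega_c\,c^j\quad(0\le j<2B),\qquad\text{where }\omega_c:=\sum_{(c,x')\in Z}(x')^\alpha .
\]
This sequence has minimal polynomial $\prod_{\omega_c\ne0}(T-c)$, of degree at most $B$. The Berlekamp--Massey algorithm \cite{Mas} recovers it from these $2B$ terms. By Proposition~\ref{prop:cone}, the roots obtained as $\alpha$ varies are exactly the first coordinates of the points of $Z$. Substitute each of them for $x_1$ and continue with the next coordinate. At each stage there are at most $B$ prefixes. If we ever meet more than $B$ prefixes, or a recurrence of length more than $B$, then $|Z|>B$ and we return $\emptyset$. Since $p\le Bd^{O(m+k)}$, the time bound holds on every input.

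\emph{Case $p>5mBH^4$.} We construct sets $Z_i\subseteq\F_q^i$ of size at most $H$ that contain the projection of $Z$ to the first $i$ coordinates whenever $|Z|\le B$. Let $Z_1$ be the set of roots of $R_{x_1}$, from Proposition~\ref{prop:ode}. Given $Z_i$, form its product with the set of roots of $R_{x_{i+1}}$. This product has at most $H^2$ points. Two distinct points have the same image under $\ell_\tau:=\sum_{j\le i+1}\tau^{j-1}x_j$ for fewer than $m$ values of $\tau$. So we can find the least $\tau\in\{0,\ldots,mH^4\}\subseteq\F_p$ for which $\ell_\tau$ is injective on the product. Let $Z_{i+1}$ consist of the points of the product whose image is a root of $R_{\ell_\tau}$. By injectivity, $|Z_{i+1}|\le H$. The set of candidates is $Z_m$.
\end{proof}

\section{Sampling Rational Points on Varieties}\label{sec:variety}

We return to the notation of Theorem~\ref{thm:main} and reduce variety sampling to Problem~\ref{prob:levels}. The level will be the dimension of the slice. For $0\le r\le n$, put
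\[
\mu_r:=q^{r-n}|V|=q^{r-\rho},\qquad B_r:=10C_r^2=d^{O(r+1)},
\]
where $C_r=3(24d+12)^r$. Let $r^*$ be the least $r$ with $\mu_r\ge1/4$. Then $r^*\le\lceil\rho\rceil\le n$.

\begin{defn}\label{defn:slice}
A \emph{random slice at level $r$} consists of an affine map $A(x)=b_0+x_1b_1+\cdots+x_rb_r$ from $\F_q^r$ to $\F_q^n$ and a matrix $(c_{ji})\in\F_q^{r\times k}$, with all the $b_i$ and $c_{ji}$ uniform and independent. Its \emph{equations} are $g_j:=\sum_ic_{ji}\,f_i\circ A$ for $j\in[r]$. Its \emph{list} is $S:=\List(g,B_r)$. At level $0$, the list is the one-point set $\F_q^0$.
\end{defn}

The points $A(x)$, for $x\in\F_q^r$, are uniform and pairwise independent. In particular, $|A^{-1}(V)|$ has mean $\mu_r$ and variance at most $\mu_r$. The mean grows by a factor of $q$ at each level, so it might seem that it could jump from very small to very large. The gap theorem rules this out.

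\begin{prop}\label{prop:mean}
For all $r\le r^*$ we have $\mu_r\le4C_r^2$.
\end{prop}

\begin{proof}
We may assume that $\mu_r>4$. Then $r=r^*\ge1$, and $\mu_r=q\mu_{r-1}<q/4$. By Chebyshev's inequality, some $A$ satisfies
\[
\mu_r/2<|A^{-1}(V)|<3\mu_r/2<q/2.
\]
The set $A^{-1}(V)\subseteq\F_q^r$ is defined by the polynomials $f_i\circ A$, of degree at most $d$. By Lemma~\ref{lem:gap}, it has at most $2C_r^2$ points.
\end{proof}

For $v\in V$, define
\[
\pi_r(v):=q^{-r}\sum_{x\in\F_q^r}\Pr[\,x\in S\mid A(x)=v\,].
\]

\begin{prop}\label{prop:half}
For all $r\le r^*$ and $v\in V$ we have $\pi_r(v)\ge1/2$.
\end{prop}

\begin{proof}
This is clear for $r=0$. Otherwise let $Z\subseteq\F_q^r$ be the set of common zeros of the equations of the slice. Fix $x$ and condition on $A(x)=v$, so that $x\in Z$. For $x'\ne x$, the point $A(x')$ is still uniform. It lies in $V$ with probability $q^{-\rho}$. If it does not, then $x'\in Z$ with probability $q^{-r}$ over the choice of $(c_{ji})$. By Proposition~\ref{prop:mean}, the conditional mean of $|Z|$ is therefore at most $2+\mu_r\le B_r/2$. By Markov's inequality, $|Z|\le B_r$ with probability at least $1/2$. In that case $S=Z$, and so $x\in S$.
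\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first implement the oracles of Problem~\ref{prob:levels}.

The oracle $\Propose_r$ draws a random slice at level $r$, computes its list $S$, and chooses $j\in[B_r]$ uniformly. If $S$ has a $j$th element $x$ and $A(x)\in V$, it returns $A(x)$. Otherwise it returns $\perp$. It returns a given $v\in V$ with probability
\[
\frac1{B_r}\sum_{x\in\F_q^r}\Pr[A(x)=v,\ x\in S]=\kappa_r\pi_r(v),\qquad\kappa_r:=\frac{q^{r-n}}{B_r}.
\]
The oracle $\Test_r(v)$ chooses $x$, $b_1,\ldots,b_r$ and $(c_{ji})$ uniformly, sets $b_0:=v-\sum_ix_ib_i$, and accepts if $x$ is in the list of the resulting slice. This happens with probability $\pi_r(v)$. We have $\kappa_{r^*}|V|=\mu_{r^*}/B_{r^*}\ge1/(4B_{r^*})$. Together with Proposition~\ref{prop:half}, this verifies the conditions of Problem~\ref{prob:levels}.

To get the coefficients of the equations of a slice, evaluate the circuit at $A(x)$ in the ring $\F_q[x_1,\ldots,x_r]/(x_1,\ldots,x_r)^{d+1}$, which has dimension at most $(d+1)^r$. There are $r$ equations in $r$ variables. So by Theorem~\ref{thm:list}, each oracle call at level $r$ takes expected time $d^{O(r+1)}(L\log q)^{O(1)}$.

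For the first part, note that $V$ and all the $\pi_r(v)$ can be computed exactly by enumerating all points and all slices, because the list is determined by the slice. Thus Lemma~\ref{lem:exact} applies with $W=(dq)^{O(n(n+k))}L^{O(1)}$, and $K=O(\log W)$ is polynomial in $L$, $\log d$ and $\log q$. The levels up to $r^*\le\rho+1$ take expected time $d^{O(\rho+1)}(L\log q)^{O(1)}$. The higher levels take expected time $(WK)^{O(1)}$ once reached, and are reached with probability at most $2^{-K}$. If the constant $c$ in Lemma~\ref{lem:exact} is large enough, they contribute $O(1)$.

For the second part, run Algorithm~\ref{alg:level} with $K=\lceil\log_2(4/\eps)\rceil$, and stop after level $\min\{R,n\}\ge r^*$. By Lemma~\ref{lem:approx}, the output is $(\eps/2)$-close to uniform. The only steps with unbounded running time are root finding and uniform draws from finite sets. Let $T$ be a worst case bound on the number of such steps. A bounded-time attempt at one of them succeeds with probability at least $1/2$, and then gives a correctly distributed answer. Allow $\lceil\log_2(2T/\eps)\rceil$ attempts for each step, and output $\perp$ if they all fail. This adds at most $\eps/2$ to the error and gives the stated time bound.
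\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:main}]
Every component of the variety has dimension at least $n-k$ and, by B\'ezout's inequality, degree at most $d^k$. In the first case, Corollary~\ref{coro:many} gives $|V|\ge q^{n-k}/2$, so $\rho\le k+1$. In all cases, Theorem~\ref{thm:warning} gives $\rho\le\min\{n,kd\}$.
\end{proof}

\section{Hardness of Sampling}\label{sec:lower}

We assume the randomized Exponential Time Hypothesis. By the sparsification lemma \cite{IPZ}, it gives constants $\gamma>0$ and $\Delta$ such that no bounded-error algorithm decides the satisfiability of 3-CNF formulas with $N$ variables and at most $\Delta N$ clauses in time $O(2^{\gamma N})$. The following bounds hold even for finding one point of a non-empty $V$ with probability $1/2$, and even when the polynomials are given as lists of monomials.

\begin{thm}\label{thm:lower}
Assume the randomized Exponential Time Hypothesis.
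\begin{enumerate}
\item There is a constant $c>0$ such that, for every $d\ge6$ and every $q$, no algorithm finds a point in time $\min\{d,q\}^{ck}L^{O(1)}$ for all varieties that are defined by $k$ equations of degree at most $d$, have co-dimension $k$, and satisfy $\rho\le k$.
\item For every constant $c$, no algorithm finds a point in time $(Ld\log q)^{O(1)}$ for all hypersurfaces over fields with $q\ge2^{(nd)^c}$.
\item No algorithm finds a point in time $(Ld\log q)^{O(1)}$ for all geometrically irreducible hypersurfaces over all finite fields.
\end{enumerate}
\end{thm}

\begin{proof}
In each part we build from a formula a system that is solvable exactly when the formula is satisfiable. For the first two parts, split the variables of the formula into blocks of size at most $h$, and its clauses into groups of size at most $h$. The total number of blocks and groups is $r\le(\Delta+1)N/h+2$.

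(1) Let $h\ge1$ be the largest integer with $3h2^h\le d$ and $2^h\le q$. Then $\min\{d,q\}\le2^{5h}$. Identify $\{0,1\}^h$ with a subset $\Sigma\subseteq\F_q$. For each block, take a variable $x_i$ and the equation $\prod_{\sigma\in\Sigma}(x_i-\sigma)=0$. Each bit of the block is a polynomial in $x_i$ of degree less than $2^h$. So the indicator $\chi_j$ that all clauses of group $j$ hold is a polynomial of degree at most $d$ in at most $3h$ variables.

Choose $b\in\F_q$ such that $y^2+y+b$ has no root in $\F_q$. This is possible because $y\mapsto y^2+y$ is not injective. For each group, take a variable $y_j$ and the equation $y_j^2+y_j+b(1-\chi_j)=0$. Finally, add one unused variable.

These $k=r$ equations define a finite union of lines in $\Aff^{k+1}$. If the formula is unsatisfiable, there is no rational point. Otherwise one of the lines is rational, so $\rho\le k$. The assumed algorithm would decide satisfiability in time $2^{5c(\Delta+1)N}N^{O(1)}$, which is impossible for $c<\gamma/(5\Delta+5)$.

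(2) We use Plaisted's encoding by roots of unity \cite{Pla}. Let $h$ be a large constant, and let $P=p_1\cdots p_h$ be the product of the first $h$ primes. Find, by random search, a prime $q\equiv1\pmod P$ whose length is a large enough polynomial in $N$. For each block, take the polynomial $x_i^P-1$. On its roots, the functions
\[
p_j^{-1}\sum_{l<p_j}x_i^{lP/p_j}\qquad(1\le j\le h)
\]
take values in $\{0,1\}$ and attain all $2^h$ patterns. We use them as the bits of the block. For each group, take the polynomial that counts its violated clauses. As $q>h$, this vanishes exactly when all of them hold. We obtain polynomials $g_1,\ldots,g_r$ of degree at most $3P$, each with at most $t=h^{O(1)}$ monomials.

Let $\omega_1,\ldots,\omega_r$ be a basis of $\F_{q^r}$ over $\F_q$, and put $f:=\prod_{j<r}\sum_i\omega_i^{q^j}g_i$. This is a non-constant polynomial over $\F_q$ of degree $O(N)$. Its rational zeros are the common rational zeros of the $g_i$. By \eqref{eq:binom}, it has at most $\binom{rt+r}{r}\le(3t+3)^r$ monomials, and it can be expanded in time polynomial in this number and $N$. The assumed algorithm would decide satisfiability in time $2^{O(N\log h/h)}N^{O(1)}$, which is impossible for large $h$.

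(3) Discard tautological clauses, and let $p$ be the least prime larger than the number of clauses. Use $x_i^{p-1}$ as the $i$th bit, and let $f_0\ne0$ be the polynomial over $\F_p$ that counts the violated clauses. The polynomial $f_0(x)+(y^p-y)z$ is linear in $z$ with coprime coefficients, so it is geometrically irreducible. Its size and degree are polynomial in $N$, and it has a rational zero exactly when the formula is satisfiable.
\end{proof}

\section{Concluding Remarks}

We have shown that the rational points of any variety over any finite field can be sampled exactly, at a cost determined by their density. Under the randomized Exponential Time Hypothesis, this cost is optimal up to the constant in the exponent. We made no effort to reduce that constant, which is large, and its best value is open. Theorem~\ref{thm:lower} shows that the first part of Corollary~\ref{coro:main} needs some lower bound on $q$, but we have not determined the best one. Finally, the listing algorithm uses randomness only to find roots of univariate polynomials. It would be interesting to derandomize the choice of the slice as well, and so reduce the search for a rational point deterministically to univariate root finding within the time bound of Theorem~\ref{thm:main}.

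\end{document}
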